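\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem*{Two}{Theorem~\ref{two}}
\newtheorem*{All}{Theorem~\ref{all}}
\newtheorem*{Notfiber}{Corollary~\ref{notfiber}}
\theoremstyle{definition}
\newtheorem{Def}{Definition}

\def\cp{\mathbb{C}P^2}
\def\cpb{\overline{\mathbb{C}P^2}}
\def\pl{\mathbb{C}P^1}

\begin{document}
\title{Symplectic surfaces which are not Lefschetz fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A relatively minimal genus 2 Lefschetz fibration over $S^2$ satisfies the
Noether inequality $c_1^2\geq 2\chi-6$. For every pair of integers with
$\chi-3\leq c_1^2\leq 2\chi-7$, we construct a simply connected minimal
symplectic 4-manifold with these invariants which contains a symplectic genus
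2 surface $F$ of square zero. The complement of $F$ is simply connected, and
every cyclic cover branched along two parallel copies of $F$ has a single
Seiberg--Witten basic class up to sign. Thus $F$ passes the tests which detect
fibers in dimension three, yet it is not the fiber of a Lefschetz fibration.
In every genus, surfaces passing these tests realize all rational slopes
between 1 and 2.
\end{abstract}

\maketitle
\setcounter{section}{-1}
\section{Introduction}

Genus 2 Lefschetz fibrations are much closer to complex surfaces than
arbitrary symplectic 4-manifolds are. Fuller \cite{f}, Siebert and Tian
\cite{st1}, and Smith \cite{sm} showed that such a fibration over $S^2$
becomes, after blowing up, a 2-fold branched cover of a rational surface. If
its fibers are irreducible and its monodromy is transitive, it is holomorphic
\cite{st2}. If it is relatively minimal, it satisfies the Noether inequality
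$$c_1^2\geq 2\chi-6,$$
where $c_1^2=2e+3\sigma$ and $\chi=(e+\sigma)/4$ are formed from the Euler
characteristic and the signature.

One would like to know how much of this depends on the fibration, and how much
follows from the presence of a single fiber. In dimension three, a fiber can be
recognized from Floer homology \cite{n}, or from the monicness and degree of
twisted Alexander polynomials, which encode the Seiberg--Witten invariants of
finite covers \cite{fv}. Lefschetz fibers have a similar monicness property
\cite{os}. We call $(M,F)$ a {\em monic pair} if $F$ is a symplectic surface of
square zero with simply connected complement, and if $M$ and all of its cyclic
covers branched along two parallel copies of $F$ have only one basic class up
to sign. (The precise definition is in Section 1.) The basic example is a
Horikawa surface with its genus 2 fiber. Our first theorem shows that monic
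pairs of genus 2 need not satisfy the Noether inequality.

\begin{Two}
Let $\chi$ and $c$ be integers with $\chi-3\leq c\leq 2\chi-7$. Then there is a
monic pair $(M,F)$ of genus 2 such that $M$ is minimal, $\chi(M)=\chi$ and
$c_1^2(M)=c$.
\end{Two}

Consequently the three-dimensional criterion has no direct analogue for
Lefschetz fibrations.

\begin{Notfiber}
For $(M,F)$ as in Theorem~\ref{two}, the surface $F$ is not a fiber of a
Lefschetz fibration. Neither $M$ nor any blow-up of $M$ admits a genus 2
Lefschetz fibration. A hyperelliptic Lefschetz fibration of genus $h\geq 2$ on
any of them has $h>1+\chi/8$.
\end{Notfiber}

A simply connected 4-manifold of simple type with one basic class is expected to
satisfy $c_1^2\geq\chi-3$ \cite{mmp}. Granting this, Theorem~\ref{two} lists
all the points below the Noether line at which a monic pair can occur.

If $F$ has genus $h$, the {\em slope} of $(M,F)$ is
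$$\lambda(M,F)=\frac{c_1^2(M)+8(h-1)}{\chi(M)+h-1}.$$
Nontrivial relatively minimal holomorphic fibrations have $\lambda\geq 4-4/h$
\cite{x}. Monden showed that smooth Lefschetz fibrations need not \cite{mo},
and \c{C}engel and Korkmaz found examples with slopes tending to 2 \cite{ck}. No
example of slope less than 2 is known; see \cite{ac}.

\begin{All}
For every $h\geq2$ and every rational number $\lambda$ with $1<\lambda<2$, there
is a monic pair of genus $h$ and slope $\lambda$.
\end{All}

This work began as an attempt to decide whether every Lefschetz fibration over
$S^2$ has slope at least 2, and it falls short of that goal. For $h\geq3$ we do
not know whether the pairs of Theorem~\ref{all} are fibered. The theorem does
show that the bound cannot be deduced from monicness.

Symplectic 4-manifolds with one basic class and the invariants of
Theorem~\ref{two} were constructed by Fintushel and Stern \cite{fs1} and by
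Fintushel, Park and Stern \cite{fps}; see \cite{sa} for more recent examples.
What is new here is the surface $F$. Our tools are standard. We rationally blow
down a section of an elliptic surface together with a chain of spheres in one
of its fibers, as in \cite{fs1}. We sum along tori which are not fibers of the
given fibration, an idea of Gompf and Mrowka \cite{gm}, and we make these tori
symplectic by Gompf's perturbation \cite{g}.

Sections 1 and 2 collect what we need about Lefschetz fibrations and about these
operations. In Section 3 we find a symplectic torus and a dual symplectic sphere
of square at most $-3$, both disjoint from a fiber, in a 2-fold branched cover
of $\pl\times\pl$. The theorems are proved in Section 4, and Section 5 works out
the smallest example. Section 6 compares the construction with Fuller's
exchange of resolutions and deformations, which suggested it.

\section{Lefschetz Fibrations}

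A {\em Lefschetz fibration} of a closed oriented 4-manifold is a map to a closed
oriented surface, with connected fibers, which has the form $z_1^2+z_2^2$ in
orientation preserving complex charts about each critical point. We allow
several critical points in one fiber. The fibration is {\em relatively minimal}
if no fiber contains a sphere of square $-1$. It is {\em hyperelliptic} if its
monodromy commutes with a hyperelliptic involution, as is always the case in
genus 2. If the total space is simply connected, then the base is $S^2$.

The following lemma is well known.

\begin{Lem}\label{noether}
If $M\to S^2$ is a relatively minimal hyperelliptic Lefschetz fibration of
genus $h\geq2$, then
$$c_1^2(M)+8(h-1)\geq \left(4-\tfrac4h\right)\big(\chi(M)+h-1\big).$$
In particular, if $h=2$ then $c_1^2(M)\geq2\chi(M)-6$.
\end{Lem}

\begin{proof}
Let $s_0$ be the number of nonseparating vanishing cycles. For
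$1\leq j\leq h/2$, let $s_j$ be the number which cut off a surface of genus $j$.
Then $e(M)=4-4h+\sum_{j\geq0}s_j$, and by Matsumoto \cite{ma} and Endo \cite{e},
$$\sigma(M)=-\frac{h+1}{2h+1}s_0+\sum_{j\geq1}
\left(\frac{4j(h-j)}{2h+1}-1\right)s_j.$$
The left side of the inequality therefore exceeds the right side by
$\sum_{j\geq1}(4j(h-j)/h-1)s_j\geq0$.
\end{proof}

{\bf Monic pairs.}
Let $F\subset M$ be a surface with a chosen tubular neighborhood $F\times D^2$.
For $d\geq1$, let $M_d$ be the $d$-fold cyclic cover of $M$ obtained by cutting
along $F\times I$, where $I$ is an arc in the interior of $D^2$. It is branched
along $F\times\partial I$, and $M_1=M$.

\begin{Def}
A {\em monic pair of genus $h\geq 2$} consists of a closed symplectic 4-manifold
$M$ with $b^+>1$ and a connected symplectic surface $F\subset M$ of genus $h$
with a tubular neighborhood $F\times D^2$, such that
\begin{itemize}
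\item[(1)] $M-F$, and hence $M$, is simply connected; and
\item[(2)] for every $d\geq1$, the manifold $M_d$ has exactly two
Seiberg--Witten basic classes $\pm K_d$. Their invariants are $\pm1$, and
$K_d\cdot F=2h-2$.
\end{itemize}
\end{Def}

Here and below we identify homology and cohomology by Poincar\'e duality.

\section{Sums and Rational Blowdowns}

In this section all closed 4-manifolds other than $E(1)$ are simply connected
with $b^+>1$. We use the following results.

\begin{itemize}
\item[(A)] If $X$ is symplectic with canonical class $K$, then $\pm K$ are basic
classes with invariants $\pm1$, and $X$ has simple type \cite{t1,t2}. The basic
classes of $X\#\cpb$ are the classes $\kappa\pm E$, where $\kappa$ is basic for
$X$ and $E$ is the exceptional class \cite[\S2.4]{gs}.

\item[(B)] If $X$ is a minimal complex surface of general type, or is the
elliptic surface $E(3)$, then $\pm K$ are its only basic classes \cite{w,gs}.

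\item[(C)] A {\em cusp neighborhood} of a torus $T$ is obtained from
$T\times D^2$ by attaching two 2-handles with framing $-1$ along a basis of
$H_1(T)$, placed in two different tori $T\times\{pt.\}$ of the boundary. Suppose
that $T\subset X$ has a cusp neighborhood and a simply connected complement. Let
$Y$ be the sum of $X$ and $E(n)$ along $T$ and a fiber. Then
$$SW_Y=\pm SW_X\cdot(e^T-e^{-T})^n$$
\cite{mms,fs2,t3}. In this formula each basic class of $X$ is identified with a
class of $Y$ which is represented by a homologous cycle in $X-\nu(T)$.

\item[(D)] For $p\geq2$, let $C_p$ be the linear plumbing of $p-1$ spheres of
squares $-(p+2),-2,\ldots,-2$. Its boundary is a lens space, whose fundamental
group is generated by the meridian of either end sphere. This lens space bounds a
rational ball $B_p$, with $\pi_1(\partial B_p)\to\pi_1(B_p)$ onto. Let $M$ be
obtained from $Y$ by replacing $C_p$ with $B_p$. Suppose that $Y$ has simple
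type, and that every basic class of $Y$ vanishes on the spheres of square $-2$
and has absolute value at most $p$ on the first sphere. Then every basic class of
$M$ agrees on $Y-C_p$ with a basic class of $Y$ whose value on the first sphere
is $\pm p$ \cite[\S8]{fs1}.

\item[(E)] Symplectic surfaces which meet transversely and positively can be
perturbed to meet orthogonally, and their intersections can then be smoothed
symplectically. The sum along symplectic tori of square zero and equal area is
symplectic, and two symplectic surfaces meeting the respective tori once,
orthogonally and positively, join to form a symplectic surface \cite{g,gs}. The
rational blowdown of a positive orthogonal configuration of symplectic spheres is
symplectic \cite{sy}. All of these operations take place in arbitrarily small
neighborhoods of the surfaces involved.
\end{itemize}

We also need Gompf's perturbation \cite[Lemma 1.6]{g} for Lagrangian surfaces
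which may intersect.

\begin{Lem}\label{perturb}
Let $L_1,\ldots,L_q$ be closed connected oriented Lagrangian surfaces in a closed
symplectic 4-manifold $(X,\omega)$. Assume that they meet transversely, without
triple points, and that their homology classes are linearly independent. Then
there are symplectic forms arbitrarily close to $\omega$ which are positive on
every $L_i$.
\end{Lem}

\begin{proof}
Choose a positive area form $\mu_i$ on each $L_i$, and a closed 2-form $\zeta$ on
$X$ with $\int_{L_i}\zeta=\int_{L_i}\mu_i$. Write
$\mu_i-\zeta|_{L_i}=d\alpha_i$. Near a point of $L_i\cap L_j$ there are
coordinates in which the two surfaces are the factors of a product. There the sum
of the pullbacks of $\alpha_i$ and $\alpha_j$ restricts to the given form on each
factor. A partition of unity thus yields a 1-form $\alpha$ on $X$ with
$\alpha|_{L_i}=\alpha_i$ for all $i$. We take $\omega+\epsilon(\zeta+d\alpha)$
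for small $\epsilon>0$.
\end{proof}

\section{Branched Covers}

{\bf A model fibration.}
Fix $h\geq2$. Let $A$ be a real binary form of degree $h+1$ with distinct real
roots, and let $Q$ be a generic positive definite real binary form of degree
$2h+2$. Then $Q(A^2+Q)$ has distinct roots, and the rational function $A^2/Q$ has
only simple critical points. Let $Z$ be the 2-fold cover of $\pl\times\pl$ given
by
$$y^2=A(x)^2-(t^2-1)Q(x).$$
Its branch curve is smooth, of bidegree $(2h+2,2)$, and the projection to the
$t$-line is a holomorphic genus $h$ Lefschetz fibration $f_Z:Z\to\pl$. We record
three of its properties.

\begin{itemize}
\item[(a)] The projection to the $x$-line is a conic bundle. Thus $Z$ is simply
connected, and each component of a singular conic is a section of $f_Z$ of square
$-1$. It follows that the complement of a regular fiber of $f_Z$ is simply
connected.

\item[(b)] The fiber over $t=1$ is the union of the spheres $y=\pm A(x)$. They
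meet in $h+1$ nodes, so each has square $-(h+1)$.

\item[(c)] For real $t$ slightly larger than 1, the $2h+2$ branch points of the
fiber lie on $\mathbb{R}P^1$, in pairs about the roots of $A$. As $t$ increases,
the points of each pair move apart, until at a first value $t_1>1$ two points from
neighboring pairs collide. Fix $t_0\in(1,t_1)$ and let $\Sigma$ be the fiber over
$t_0$. The vanishing cycles along $[1,t_0]$ and $[t_0,t_1]$ are lifts of real
intervals between consecutive branch points. We can therefore choose a vanishing
cycle $\delta\subset\Sigma$ along $[1,t_0]$ and a vanishing cycle
$\gamma\subset\Sigma$ along $[t_0,t_1]$ which meet once, up to isotopy.
\end{itemize}

Let $U\subset U'$ be small concentric closed disks of regular values about $t_0$,
and let $\omega_Z$ be a K\"ahler form on $Z$. Radial parallel transport identifies
$f_Z^{-1}(U')$ with $\Sigma\times U'$ so that $\omega_Z$ restricts to the same
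form $\omega_\Sigma$ on every fiber. Over $U'$ we may write
$\omega_Z=\omega_\Sigma+d\beta$. Let $\rho$ be a function on $U'$ which is 1 near
$U$ and 0 near $\partial U'$, and put $\eta=\omega_Z-d(\rho\beta)$. This closed
form agrees with $\omega_Z$ on every fiber and outside $f_Z^{-1}(U')$. Over $U$
it is the pullback of $\omega_\Sigma$.

{\bf Base change.}
Let $\pi:\pl\to\pl$ be a holomorphic map of degree $k$ whose critical values lie
in the interior of $U$. We assume that
\begin{equation}\tag{*}
k\geq3,\quad\text{or}\quad k=h=2.
\end{equation}
Let $f:X\to\pl$ be the pullback of $f_Z$ by $\pi$. The set $P=\pi^{-1}(U)$ is a
sphere with $k$ holes, and $X$ is the union of $\Sigma\times P$ and $k$ copies of
$Z-f_Z^{-1}(\operatorname{int}U)$. Let $F$ be a fiber over an interior point of
$P$.

\begin{Lem}\label{cover}
The complement $X-F$ is simply connected, $b^+(X)>1$, the only basic classes of
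$X$ are $\pm K_X$, and
$$\chi(X)=1+h(k-1),\qquad c_1^2(X)=4(h-1)(k-2).$$
\end{Lem}

\begin{proof}
The group $\pi_1(\Sigma\times P-F)$ is generated by the images of the fundamental
groups of the $k$ boundary components. The first claim follows from (a) and van
Kampen's theorem.

The surface $X$ is a 2-fold cover of $\pl\times\pl$ branched over a smooth curve
of bidegree $(2h+2,2k)$. Hence $K_X$ is the pullback of $\mathcal{O}(h-1,k-2)$
and $p_g=h(k-1)$, which gives the numerical claims. If $k\geq3$, then $K_X$ is
ample. If $k=h=2$, the projection to the $x$-line is an elliptic fibration with
$\chi=3$ whose fiber class is $K_X$, so $X$ is $E(3)$. In both cases (B) applies.
\end{proof}

\begin{Prop}\label{config}
Let $2r\leq k$, and choose $m_i\in\{h+1,2h\}$ for $1\leq i\leq r$. Then $X$ has a
symplectic form for which $F$ is symplectic, and contains symplectic spheres $S_i$
and symplectic tori $T_i$ such that
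\begin{itemize}
\item[(1)] $S_i^2=-m_i$, $T_i^2=0$, and $S_i$ meets $T_i$ in one positive
transverse point;
\item[(2)] the sets $S_i\cup T_i$ are disjoint from one another and from $F$; and
\item[(3)] the tori $T_i$ have disjoint cusp neighborhoods.
\end{itemize}
\end{Prop}

\begin{proof}
Let $\omega$ be the pullback of $\eta$ to $X$, plus a large multiple of the
pullback by $f$ of an area form on $\pl$. Over $\pi^{-1}(U')$ the map $f$ is a
submersion and $\omega$ is positive on its fibers, so $\omega$ is symplectic there
by Thurston's argument. Elsewhere $\omega$ is K\"ahler, and on $\Sigma\times P$ it
is a product form. Its horizontal distribution is pulled back from that of $\eta$.

In $Z$, parallel transport along $[1,t_0]$ sweeps out a Lagrangian disk, the
thimble, centered at the node corresponding to $\delta$ \cite[\S1]{se}. We take
$\delta$ to be its actual boundary, and isotope $\gamma$ to meet $\delta$
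transversely in one point. Over $U$ the thimble is the product of $\delta$ and a
segment.

Number the holes of $P$. For $1\leq i\leq r$, choose disjoint arcs $a_i\subset P$
joining hole $2i-1$ to hole $2i$, which near their ends agree with the lifts of
$[1,t_0]$. Let $\ell_i\subset P$ be a circle parallel and close to the boundary of
hole $2i-1$, crossing $a_i$ once. We choose all of these to miss $f(F)$.

The annulus $\delta\times a_i$ joins two copies of the thimble into a Lagrangian
sphere $\Lambda_i$, so $\Lambda_i^2=-2$. The torus $T_i=\gamma\times\ell_i$ is
Lagrangian, and it meets $\Lambda_i$ transversely in one point. We orient them so
that $\Lambda_i\cdot T_i=1$.

The sphere $\Lambda_i$ meets two copies of the fiber in (b), each in a single node.
Near the node, the thimble is the unstable manifold of the gradient of
$\operatorname{Re}f_Z$. The Hessian of this function is positive definite on the
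tangent plane of the thimble, and zero on the tangent planes of the two branches of
the fiber. So $\Lambda_i$ is transverse to both branches. The two intersections
have opposite signs, because $\Lambda_i\cdot F=0$. Thus these two fibers contain
symplectic spheres $R_i$ and $R_i'$, respectively, of square $-(h+1)$, each meeting
$\Lambda_i$ once positively and missing $T_i$.

The classes of the $\Lambda_i$ and $T_i$ have a nondegenerate intersection matrix,
so they are independent. By Lemma~\ref{perturb}, a small change of $\omega$ makes
all of them symplectic, while $F$, $R_i$ and $R_i'$ remain symplectic. Using (E),
we let $S_i$ be the smoothing of $R_i\cup\Lambda_i$ or of
$R_i\cup\Lambda_i\cup R_i'$. These are spheres of squares
$$-(h+1)-2+2=-(h+1)\qquad\text{and}\qquad -2(h+1)-2+4=-2h.$$
This proves (1) and (2).

For (3) we work smoothly. Trivialize the normal bundle of $T_i$ by the normal
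directions of $\gamma$ in $\Sigma$ and of $\ell_i$ in $P$. Isotope a section from
(a) so that over $U$ it is $\{q\}\times U$, with $q\in\gamma$. Its copy over hole
$2i-1$ extends to a disk bounded by $\{q\}\times\ell_i$, with framing $-1$ relative
to the product framing. Next take the thimble of $\gamma$ over hole $2i$, and
extend it over an arc parallel to $a_i$ until it reaches $\ell_i$. This is a disk
bounded by $\gamma\times\{pt.\}$, and like every thimble it has relative framing
$-1$ \cite[\S8.2]{gs}. The two disks lie over opposite sides of $\ell_i$, so their
interiors are disjoint. A regular neighborhood of $T_i$ and these disks is a cusp
neighborhood. For different $i$, these neighborhoods lie over disjoint subsets of
the base.
\end{proof}

\section{Monic Pairs}

{\bf The construction.}
Let $X$, $S_i$ and $T_i$ be as in Proposition~\ref{config}, and choose integers
$n_i\geq m_i-2$. We describe the construction for one index $i$, which we drop from
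the notation.

Start with a rational elliptic surface having a section and a fiber of type $I_2$.
Take the cyclic base change of degree $n$ branched at this fiber and at a smooth
fiber, and resolve. The result is an elliptic surface $E(n)$ with a section of
square $-n$ and a fiber of type $I_{2n}$. Label the components of this fiber
cyclically as $\Theta_0,\ldots,\Theta_{2n-1}$, so that $\Theta_0$ meets the section.
Each is a sphere of square $-2$.

After rescaling a K\"ahler form on $E(n)$, we form the symplectic sum of $X$ and
$E(n)$ along $T$ and a smooth fiber. By (E), the sphere $S$ and the section join to
form a symplectic sphere $S'$ of square $-(m+n)$. Put
$$p=m+n-2,$$
so that $2\leq p\leq 2n$. The spheres $S',\Theta_0,\ldots,\Theta_{p-3}$ form a copy
of $C_p$; if $p=2$, it consists of $S'$ alone. Because $p\leq2n$, the next sphere
$\Theta_{p-2}$ meets this configuration in exactly one point, which lies on an end
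sphere.

Let $Y$ be the result of all $r$ sums, and let $M$ be obtained from $Y$ by
rationally blowing down the $r$ disjoint configurations $C_{p_i}$. By (E), $M$ and
all the intermediate manifolds are symplectic. A neighborhood $\Sigma\times D$ of
$F$, with $D\subset P$ a small disk, is untouched. We use it as the tubular
neighborhood of $F$ in $M$.

\begin{Prop}\label{main}
The pair $(M,F)$ is a monic pair of genus $h$, and
$$\chi(M)=1+h(k-1)+\sum_i n_i,\qquad
c_1^2(M)=4(h-1)(k-2)+\sum_i(n_i+m_i-3).$$
\end{Prop}

\begin{proof}
Summing with $E(n)$ adds $12n$ to $e$ and $-8n$ to $\sigma$. It therefore adds $n$
to $\chi$ and preserves $c_1^2$. Blowing down $C_p$ lowers $b^-$ by $p-1$ and
preserves $b^+$. It therefore adds $p-1=n+m-3$ to $c_1^2$ and preserves $\chi$. The
formulas now follow from Lemma~\ref{cover}.

We next show that $M-F$ is simply connected. Since $X-F$ is simply connected, the
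fundamental group of $X-F-\bigcup T_i$ is normally generated by the meridians of the
tori. These bound disks in the spheres $S_i$, so the group is trivial. The
complement of a fiber in $E(n)$ is simply connected, and hence so is $Y-F$.

The plumbings $C_{p_i}$ are simply connected, so $\pi_1(Y-F-\bigcup C_{p_i})$ is
normally generated by the images of the groups $\pi_1(\partial C_{p_i})$. Each of
these is generated by the meridian of an end sphere, which bounds a disk in
$\Theta_{p_i-2}$. So this group is trivial as well. Since
$\pi_1(\partial B_p)\to\pi_1(B_p)$ is onto, $M-F$ is simply connected. The same
argument shows that each intermediate manifold is simply connected, as is the
complement of each torus at the time we sum along it.

We now find the basic classes. Let $K$ be the canonical class of the symplectic form
on $X$. By (A) and Lemma~\ref{cover}, the basic classes of $X$ are $\pm K$, and by
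adjunction $K\cdot S_i=m_i-2$. Applying (C) to one torus at a time, every basic
class of $Y$ has the form
$$\kappa=\varepsilon K+\sum_i j_iT_i,\qquad \varepsilon=\pm1,\quad |j_i|\leq n_i.$$
Such a class vanishes on all the spheres $\Theta$, and
$$\kappa\cdot S_i'=\varepsilon(m_i-2)+j_i.$$
Thus $|\kappa\cdot S_i'|\leq m_i-2+n_i=p_i$. Since $m_i>2$, equality holds only if
$j_i=\varepsilon n_i$.

We may therefore apply (D) to the configurations one at a time. Its hypothesis
persists, because each new basic class agrees with an old one on the configurations
which remain. We conclude that on $Y-\bigcup C_{p_i}$, every basic class of $M$
agrees with one of the two classes
$$\pm\Big(K+\sum_i n_iT_i\Big).$$
A class in $H^2(M;\mathbb{Z})$ is determined by its restriction to the complement of
the rational balls, since this group is torsion free. So $M$ has at most two basic
classes. By (A) they are $\pm K_M$, with invariants $\pm1$. They are distinct, since
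$K_M\cdot F=2h-2$ by adjunction.

It remains to treat $M_d$. Let $\pi_d:\pl\to\pl$ be the cyclic cover of degree $d$
branched at two points of $D$. The corresponding cover $X_d$ is the pullback of $Z$
by $\pi\circ\pi_d$. This map has its critical values in the interior of $U$, and its
degree $dk$ satisfies (*). The cover is trivial outside $\Sigma\times D$, so the
arcs $a_i$ and circles $\ell_i$ lift to $dr$ arcs and circles of the kind used in
Proposition~\ref{config}. Hence $M_d$ is itself produced by our construction, with
$k$ and $r$ replaced by $dk$ and $dr$, and the preceding argument applies to it.
\end{proof}

\begin{Thm}\label{two}
Let $\chi$ and $c$ be integers with $\chi-3\leq c\leq 2\chi-7$. Then there is a
monic pair $(M,F)$ of genus 2 such that $M$ is minimal, $\chi(M)=\chi$ and
$c_1^2(M)=c$.
\end{Thm}

\begin{proof}
Write $c-\chi+7=2k+\epsilon$ with $\epsilon\in\{0,1\}$. The lower bound on $c$ gives
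$k\geq2$. Put
$$m=3+\epsilon,\qquad n=\chi-2k+1=2\chi-c-6+\epsilon.$$
The upper bound on $c$ gives $n\geq1+\epsilon=m-2$. Proposition~\ref{main}, with
$h=2$ and $r=1$, produces a monic pair with
$$\chi(M)=2k-1+n=\chi,\qquad c_1^2(M)=4k-8+n+\epsilon=c.$$
If $M$ were a blow-up, two of its basic classes would differ by a class of square
$-4$. But $(2K_M)^2=4c$, and our hypotheses force $\chi\geq 4$ and $c\geq1$.
\end{proof}

\begin{Cor}\label{notfiber}
For $(M,F)$ as in Theorem~\ref{two}, the surface $F$ is not a fiber of a
Lefschetz fibration. Neither $M$ nor any blow-up of $M$ admits a genus 2
Lefschetz fibration. A hyperelliptic Lefschetz fibration of genus $h\geq 2$ on
any of them has $h>1+\chi/8$.
\end{Cor}

\begin{proof}
Suppose that $M\#j\cpb$, with $j\geq0$, has a hyperelliptic Lefschetz fibration of
genus $h\geq2$. Blowing down spheres in fibers gives a relatively minimal fibration
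$N\to S^2$ with $M\#j\cpb\cong N\#l\cpb$. The manifold $N$ is symplectic, and its
canonical class has value $2h-2$ on the fiber \cite[\S10.2]{gs}. So $N$ has at least
two basic classes. Counting basic classes by (A) gives $2^{j+1}\geq2^{l+1}$. Hence
$c_1^2(N)=c-j+l\leq c$, while $\chi(N)=\chi$.

If $h=2$, this contradicts Lemma~\ref{noether}. If $h\geq3$, the lemma gives
$c+8(h-1)\geq\frac83(\chi+h-1)$. Since $c<2\chi$, it follows that $h-1>\chi/8$.
\end{proof}

\begin{Thm}\label{all}
For every $h\geq2$ and every rational number $\lambda$ with $1<\lambda<2$, there
is a monic pair of genus $h$ and slope $\lambda$.
\end{Thm}

\begin{proof}
With every $m_i=h+1$, Proposition~\ref{main} gives
$$\lambda(M,F)=1+\frac{(3h-4)k+(h-2)r}{hk+\sum_i n_i}.$$
Write $\lambda=1+a/b$ with integers $0<a<b$, and choose an integer
$u\geq\max(3,a)$. Put $r=a$, $k=au$ and $w=(3h-4)u+h-2$. Then $k\geq\max(3,2r)$, and
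the numerator above is $aw$. Since $w\geq hu$, we have
$$bw-hk\geq(b-a)hu\geq r(h-1).$$
We can therefore choose integers $n_i\geq h-1$ with sum $bw-hk$. The denominator is
then $bw$, and the slope is $\lambda$.
\end{proof}

\section{An Example}

The smallest case of Theorem~\ref{two} is $(\chi,c)=(4,1)$, where $k=2$, $m=3$ and
$n=1$. Here $X$ is $E(3)$, viewed as a genus 2 fibration, and $K$ is the class of
its elliptic fiber. The torus $T$ is not an elliptic fiber, since $T\cdot F=0$ while
$K\cdot F=2$.

The sum $Y$ of $X$ and $E(1)$ along $T$ has the four basic classes
$$K+T,\qquad K-T,\qquad -K+T,\qquad -K-T.$$
Their values on the sphere $S'$ of square $-4$ are $2,0,0,-2$. The first two both
have value 2 on $F$, so $(Y,F)$ is not monic. Rationally blowing down $S'$ removes
the middle two classes.

The resulting manifold $M$ has $e=47$ and $\sigma=-31$. If it had a relatively
minimal genus 2 Lefschetz fibration, the formulas in Lemma~\ref{noether} would give
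$s_0+s_1=51$ and $3s_0+s_1=155$. That is, it would have $52$ nonseparating vanishing
cycles and $-1$ separating ones.

\section{Deformations Away from the Fibers}

In genus 2, the proof of Lemma~\ref{noether} shows that $c_1^2-2\chi+6$ is the number
of separating vanishing cycles. A fiber whose only vanishing cycle is separating
contains a torus of square $-1$. Fuller \cite[\S6]{f}, following Persson,
interprets this torus as coming from the resolution of an infinitely close triple
point of the branch curve. Trading the resolution for the deformation replaces the
separating cycle with twelve nonseparating ones, and adds 1 to both $\chi$ and
$c_1^2$. Within Lefschetz fibrations this process stops at the Noether line, where no
separating cycles are left.

The supply of tori does not run out there. For $h=2$, the surface $X$ lies on the
Noether line. Yet when $m_i=3$, smoothing $S_i\cup T_i$ gives a symplectic torus of
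square $-1$ which is disjoint from $F$. Our construction with $n_i=1$ takes place in a
neighborhood of $S_i\cup T_i$, and it has the same effect on $\chi$ and $c_1^2$ as
Fuller's exchange. By Proposition~\ref{main} and Corollary~\ref{notfiber}, monicness
survives this operation and the fibration does not.

Our proof that the fibration is lost rests on Matsumoto's signature formula, which
has no counterpart for general fibrations of genus $h\geq3$. For each such $h$,
Theorem~\ref{all} leaves two possibilities. Either there is a relatively minimal
Lefschetz fibration over $S^2$ of genus $h$ and slope less than 2, or there are monic
pairs of genus $h$ which are not fibered. We have not been able to establish either
one.

\end{document}
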